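# Finite-time recovery of the metric and the whole memory kernel for the anisotropic viscoacoustic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the viscoacoustic wave equation with a smooth Riemannian metric and a smooth space-time dependent memory kernel in the leading order term, in dimension $n\ge2$. Waves are generated and observed, during a finite time $T$, in an arbitrarily small open set outside the unknown region. We prove that for large $T$ these data determine the metric up to isometry, and the kernel at all times $0\le t\le T-T_0$. The delay $T_0$ depends only on the geometry. We assume no simplicity, convexity, non-trapping or analyticity. The proof rests on a weighted estimate for a pair of Laplacians on a product manifold, which is uniform in the Laplace variable, and on a subharmonicity argument in that variable.

## 1. Introduction

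This article concerns an inverse problem for waves in an anisotropic medium with memory. Let $\Omega\Subset\Omega'\subset\mathbb R^n$, $n\ge2$, be bounded domains with smooth boundary, such that $\partial\Omega'$ and $\Omega'\setminus\overline\Omega$ are connected. A *medium* is a triple $(g,m,G)$ consisting of a smooth Riemannian metric $g$ on $\overline{\Omega'}$, a smooth density $m>0$, and a real memory kernel $G\in C^\infty(\overline{\Omega'}\times[0,\infty))$. A source $f$ generates the solution of

$$\partial_t^2u-\frac1m\operatorname{div}_g\Big(m\nabla_gu-m\int_0^tG(x,t-t')\nabla_gu(x,t')\,dt'\Big)=f\tag{1.1}$$

with zero initial and Dirichlet data. Fix a nonempty open set $E\subset\Omega'\setminus\overline\Omega$. The source-to-solution map is

$$\mathcal S^T:C_c^\infty(E\times(0,T))\ni f\mapsto u|_{E\times(0,T)}.$$

We ask the following question.

*Does $\mathcal S^T$, for a finite $T$, determine the metric and the memory kernel in $\Omega$?*

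Covi, de Hoop and Salo [CHS26] posed this question for isotropic media, with measurements in the whole exterior. Assuming that the metric is simple ($n=2$) or has a convex foliation ($n\ge3$), they recovered the sound speed and the derivatives $\partial_t^jG(x,0)$. A perturbation of $G$ which is flat at $t=0$ does not affect the high-frequency expansions used there. Such expansions therefore cannot determine a general smooth kernel at any positive time.

### 1.1. Main results

A class $\mathcal K$ of media is *bounded* if $g$, $g^{-1}$ and $\log m$ are bounded in $C^\infty(\overline{\Omega'})$, and $|\partial_{x,t}^\gamma G|\le b_\gamma e^{bt}$ with constants independent of the medium.

**Theorem 1.1.** *For every bounded class $\mathcal K$ there is $T_*<\infty$ with the following property. Suppose that two media in $\mathcal K$ agree outside $\Omega$, and that $\mathcal S_1^T=\mathcal S_2^T$ for some $T\ge T_*$.*

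*(i) There is a diffeomorphism $\Phi$ of $\overline{\Omega'}$, equal to the identity outside $\Omega$, with $\Phi^*g_2=g_1$. If $g_1$ and $g_2$ are conformal, then $\Phi=\mathrm{id}$.*

*(ii) If also $m_2\circ\Phi=m_1$, for instance if $m_1=m_2=1$, then*

$$G_2(\Phi(x),t)=G_1(x,t),\qquad x\in\Omega,\quad 0\le t\le T-T_0.$$

*The constant $T_0$ depends only on $g_1$, $\Omega$, $\Omega'$ and $E$.*

By finite speed of propagation, some delay is necessary. The time interval in (ii) is thus optimal up to an additive constant. We do not identify the best $T_0$, and $T_*$ is obtained by compactness.

As an application, consider a positive definite matrix $c(x)$ and the equation

$$\partial_t^2u-\nabla\cdot(c\nabla u)+\int_0^t\nabla\cdot\big(G(x,t-t')\,c\,\nabla u(x,t')\big)\,dt'=f.\tag{1.2}$$

For scalar $c$ this is the model of [CHS26].

**Corollary 1.2.** *In the situation of Theorem 1.1, suppose that both equations have the form (1.2), and that $c_2$ is a scalar function times $c_1$. Then $c_1=c_2$, and $G_1=G_2$ on $\Omega\times[0,T-T_0]$.*

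The idea of the proof is as follows. After a Laplace transform, the data determine an elliptic boundary problem up to an error $e^{-T\operatorname{Re}s}$. Resolving a spatial frequency $k$ costs a factor $e^{Ck}$, so the data are directly useful only when $k\lesssim\operatorname{Re}s$. We need the opposite range, where $k$ is exponentially large in $s$.

To connect the two ranges, we replace products $u_1(x)u_2(y)$ by *joint solutions* $U(x,y)$, which solve one equation in each variable. We allow them to grow like $e^{Ckd(x,y)}$, so they are only polynomially large on the diagonal. We construct such solutions for all $|s|\le\delta k$, and show that the norm of the data functional on them is almost log-subharmonic in $s$. The maximum principle then carries the information from $|s|\simeq k$ down to $|s|\simeq\log k$.

### 1.2. Motivation and connection to the literature

Without memory, the metric is determined by the boundary control method of Belishev and Kurylev [BK92]. That method uses self-adjointness, which fails for (1.1). The Taylor series of the kernel at $t=0$ was recovered under geometric conditions by Romanov [Rom14] and in [CHS26]. Grebnev and Stefanov [GS26] proved a result of this type for weakly singular kernels.

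Whole kernels have been recovered in Euclidean geometry, where the complex exponential solutions of [SU87] are available. See Janno [Jan04], Bukhgeim, Dyatlov and Uhlmann [BDU07], and, for finite observation times, Dyatlov [Dya03]. A general metric has no such solutions.

The smooth anisotropic Calderón problem was recently solved in [OA26]. Cârstea, Feizmohammadi, Krupchyk and Uhlmann [CFKU26] simplified and extended that proof. Joint solutions, a conformal change to negative curvature, and convexity of the distance all appear in these works. They concern exact data for a fixed operator, which here corresponds to $T=\infty$. Our main new ingredients are an estimate which allows complex potentials of size $k^2$ (Proposition 2.2), and its use in Proposition 5.1. The theorem of [OA26] is used once, for $T=\infty$, and is not needed for Corollary 1.2.

The existence theory follows Hörmander's $L^2$ method [Hör65], and the approximation scheme is modelled on [HW68]. The subharmonicity argument is in the spirit of Berndtsson [Ber09]. The maximum principle plays a similar role in Bennewitz's proof [Ben01] of the local Borg–Marchenko theorem. For conformal metrics of negative curvature, see also [Yua23].

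### 1.3. Organization of the article

Section 2 proves the weighted estimate, and Section 3 constructs joint solutions. Section 4 converts the source-to-solution data into an integral inequality. Theorem 1.1 is proved in Section 5, and Corollary 1.2 in Section 6.

## 2. A weighted estimate on the product manifold

**Lemma 2.1.** *For any smooth metric $g$ on $\overline{\Omega'}$ there is a complete, simply connected manifold $(M,h)$ containing $\overline{\Omega'}$, with $h=e^{2\omega}g$ on $\overline{\Omega'}$. Its sectional curvature is at most $-1$, and is constant outside a compact set.*

*Proof.* Assume $0\notin\overline{\Omega'}$. Extend $g$ to a large ball centred at $0$, so that it is Euclidean near the centre and near the boundary. Put $\psi=|x|^2$, $\omega=e^{a\psi}$ and $\mu=ae^{a\psi}\ge a$. For a two-plane $\Pi$,

$$e^{2\omega}K_h(\Pi)=K_g(\Pi)-\mu\operatorname{tr}_\Pi\nabla^2\psi-\mu a|(\nabla\psi)^\Pi|^2-\mu^2|(\nabla\psi)^\perp|^2 .$$

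This is at most $K_g(\Pi)-\mu(\operatorname{tr}_\Pi\nabla^2\psi+a|\nabla\psi|^2)$, which is negative for large $a$.

Near the boundary of the ball, $h=d\rho^2+w(\rho)^2g_{S^{n-1}}$ with $w'>1$ and $w''>0$. Continue $w$, keeping $w''>0$, so that it has the form $a_1^{-1}\sinh(a_1\rho+a_2)$ for large $\rho$. Finally, multiply $h$ by a small constant. ∎

The construction is uniform for $g$ in a bounded class. Let $d(x,y)$ be the distance of $h$. By the Jacobi equation, the derivatives of $d$ are bounded on each set $\{d\ge d_0\}$, $d_0>0$. The second variation formula gives

$$\nabla^2d(Z,\overline Z)\ge\tanh(d/2)\,(|Z_1^\perp|^2+|Z_2^\perp|^2),\qquad Z=(Z_1,Z_2),\tag{2.1}$$

where $\perp$ refers to the geodesic joining $x$ and $y$.

Let $k\gg N\gg1$, and put

$$r_0=N/k,\qquad r=(d^2+r_0^2)^{1/2},\qquad\varrho=\min(r,1).$$

Fix a smooth function $\beta>0$ with $\beta(t)=1$ on $[0,1]$ and $\beta(t)=t^{-3/2}$ for large $t$. Define the weight $\phi=\phi(d)$ by

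$$\phi(0)=\phi'(0)=0,\qquad\phi''(d)=\frac k{r_0}\beta(d/r_0)+k\beta(d),$$

and set $\alpha=\phi'/d$. On the *core* $\{d\le r_0\}$, the functions $\alpha$ and $\phi''$ equal a constant $\alpha_0$. Moreover,

$$\alpha\simeq\frac kr,\qquad|\nabla^j\phi|\lesssim k\varrho^{1-j}\ \ (j\ge1),\qquad\phi''\phi'^2\gtrsim N\alpha^2+k^3\ \text{ for }\ \tfrac{r_0}2\le d\le1.\tag{2.2}$$

Let $V_1,V_2$ be complex potentials on $M$ with

$$\|V_j\|_{C^5}\le\delta k^2,\qquad\|V_1-V_2\|_{C^5}\le\delta k.\tag{2.3}$$

We consider the commuting operators

$$A=e^{-\phi}(\Delta_x-V_1(x))e^\phi,\qquad B=e^{-\phi}(\Delta_y-V_2(y))e^\phi.$$

Norms without subscripts are $L^2$ norms.

**Proposition 2.2.** *There are $N,\delta,C>0$, depending only on $h$, such that for large $k$ and all $f_1,f_2,f\in C_c^\infty(M\times M)$,*

$$k^3\int\big(\varrho|f_1-f_2|^2+|f_1+f_2|^2\big)\le C\mathcal E,\qquad k^3\|f\|^2\le C\|B^*f\|^2,$$

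*where $\mathcal E=\|A^*f_1+B^*f_2\|^2+\|Bf_1-Af_2\|^2$.*

We first record some standard facts. Write $|u|_1^2=|\nabla u|^2+k^2|u|^2$ and $\|u\|_1^2=\int|u|_1^2$. Let $L'$ and $L''$ denote the symmetric and skew parts of an operator $L$. Then

$$\|L'u\|^2+\|L''u\|^2=\|Lu\|^2+([L'',L']u,u)=\|L^*u\|^2-([L'',L']u,u).\tag{2.4}$$

Now let $L=e^{-\phi}(\Delta-V)e^\phi$. When $V=0$,

$$([L'',L']u,u)=\int4\nabla^2\phi(\nabla u,\nabla\bar u)+\big(4\nabla^2\phi(\nabla\phi,\nabla\phi)-\Delta^2\phi\big)|u|^2.\tag{2.5}$$

If $|\nabla\phi|^2+|\nabla^2\phi|+|V|\lesssim k^2$, pairing $Lu$ with $w^2u$ gives

$$\int w^2|u|_1^2\lesssim\int(k^2w^2+|\nabla w|^2)|u|^2+k^{-2}w^2|Lu|^2.\tag{2.6}$$

Finally, suppose that on $\operatorname{supp}u$ we have $|\nabla\phi|\simeq k$, $|V|\le\eta k^2$, and $|\nabla^j\phi|\le\eta k^j$ for $2\le j\le4$, with $\eta$ small. Then

$$\|u\|_1\lesssim\|\nabla^\perp u\|+k^{-1}\|Lu\|,\tag{2.7}$$

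where $\nabla^\perp$ is the gradient along the level sets of $\phi$. To prove this we may take $V=0$. By (2.4) and (2.5), $\|L'u\|+\|L''u\|\lesssim\|Lu\|+\eta^{1/2}k\|u\|_1$. The term $L''u$ controls the normal derivative of $u$. The identity $(L'u,u)=\int|\nabla\phi|^2|u|^2-|\nabla u|^2$ then controls $k\|u\|$.

*Proof of Proposition 2.2.* We choose $N$ large, then $d_0$ small, then $\delta$ small, and finally $k$ large. In Steps 1–5 the functions are supported in $\{d\le d_0\}$, and only constants written $C_N$ depend on $N$.

**Step 1 (Set-up).** Put $Q=A-B$, $R=A+B$, $f_\pm=(f_1\pm f_2)/2$ and $W_\pm=V_1(x)\pm V_2(y)$. Then $\mathcal E=\|Q^*f_-+R^*f_+\|^2+\|Rf_--Qf_+\|^2$. Since $[Q,R]=0$,

$$\begin{aligned}\mathcal E={}&\sum_\pm\big(\|Qf_\pm\|^2+\|Rf_\pm\|^2\big)+2([Q'',Q']f_-,f_-)\\&+2([R'',R']f_+,f_+)-4\operatorname{Re}([R,Q'']f_-,f_+).\end{aligned}\tag{2.8}$$

Identify $(z,v)\in TM$ with $(x,y)=(\exp_z\frac v2,\exp_z(-\frac v2))$, so that $d=|v|$. Let $D$ and $\partial$ be the horizontal and vertical gradients. Let $X=v\cdot D$ be the geodesic vector field, and let $e=v/d$.

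A Jacobi field with data $(a,b)$ at the midpoint has end values $a\pm b/2+O(d^2)$. Hence, after conjugation by the square root of the Jacobian,

$$\Delta_x-\Delta_y=2\partial\cdot D+Q_1,\qquad\Delta_x+\Delta_y=2\partial\cdot\partial+\tfrac12D\cdot D+R_1.\tag{2.9}$$

The operators $Q_1,R_1$ are symmetric, and their terms of order $j$ have coefficients $O(d^j)$. The fields $(\nabla_xd,-\nabla_yd)$ and $(\nabla_xd,\nabla_yd)$ are exactly $e\cdot D$ and $2e\cdot\partial$. Therefore

$$\begin{aligned}Q'&=2\partial\cdot D+Q_1-\operatorname{Re}W_-,&Q''&=2\alpha X-i\operatorname{Im}W_-,\\R'&=2\partial\cdot\partial+\tfrac12D\cdot D+R_1+2\phi'^2-\operatorname{Re}W_+,\quad&R''&=4\partial\phi\cdot\partial+2\Delta_v\phi-i\operatorname{Im}W_+.\end{aligned}$$

To track errors we use local orthonormal frames. Let $\Sigma$ denote the coefficients whose derivatives by $D_i$ and $r\partial_i$, up to the order needed, are bounded uniformly in the parameters. Let $\mathcal O^l$ be the span over $\Sigma$ of products of at most $l$ factors $D_i$, $r\partial_i$, $kr$. Then

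$$[r^a\mathcal O^l,r^b\mathcal O^j]\subset r^{a+b}\mathcal O^{l+j-1}.$$

The operator $Q_1$ is odd under $v\mapsto-v$, and so $Q_1\in r\mathcal O^2$. Also $\alpha X\in k\mathcal O^1$. By (2.3), $W_-\in\delta k^2r\Sigma$, and this class lies in both $\delta k\mathcal O^1$ and $\delta r^{-1}\mathcal O^2$.

**Step 2 (The diagonal commutators).** Define

$$\begin{aligned}\mathcal P_-&=8\int\partial^2\phi(Df_-,D\bar f_-)-\alpha\langle\mathrm{Rm}(\partial f_-,v)v,\partial\bar f_-\rangle,\\\mathcal P_+&=32\int\partial^2\phi(\partial f_+,\partial\bar f_+)+\phi''\phi'^2|f_+|^2,\\\mathcal P&=\mathcal P_-+\mathcal P_++\|Qf_-\|^2+\|Rf_-\|^2+\|Rf_+\|^2,\\\mathcal N&=\int\alpha|Df_-|^2+kr|f_-|_1^2+(k+r^{-2})|f_+|_1^2.\end{aligned}$$

The Hessian $\partial^2\phi$ equals $\phi''$ in the direction $e$ and $\alpha$ on $e^\perp$. The curvature term, with its minus sign, is at least $\alpha d^2|\partial^\perp f_-|^2$.

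We use the commutator formulas underlying the Pestov identity, $[X,\partial]=-D$ and $[X,D]=\mathrm{Rm}(\partial\,\cdot,v)v$. They give $8([\alpha X,\partial\cdot D]f_-,f_-)=\mathcal P_-$. The rest of $[Q'',Q']$ belongs to $kr\mathcal O^2+\delta kr^{-1}\mathcal O^2$. Thus

$$2([Q'',Q']f_-,f_-)=\mathcal P_-+O(\delta+d_0)\mathcal N.\tag{2.10}$$

For $R$ we apply (2.5) in the variable $v$. The operator $R_1$ contributes $O(\int kr|f_+|_1^2)$, and $W_+$ contributes $O(\delta k\|f_+\|_1^2)$. Also $\Delta_v^2\phi$ vanishes on the core and is $O(\alpha^2)$ elsewhere. Thus

$$2([R'',R']f_+,f_+)=\mathcal P_++O\Big(\int_{d\ge r_0}\alpha^2|f_+|^2\Big)+O(\delta+d_0)\mathcal N.\tag{2.11}$$

**Step 3 (Coercivity).** We claim that

$$\int_{d\ge r_0/2}\alpha^2|f_+|^2+\int_{d\ge r_0}r^{-2}|f_+|_1^2\le\frac CN\mathcal P,\tag{2.12}$$

$$\mathcal N+\|R'f_+\|^2+\|R''f_+\|^2\le C_N\mathcal P,\qquad\|Q''f_-\|^2\le2\mathcal P.\tag{2.13}$$

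The bound (2.12) follows from (2.2), and from (2.6) with $w$ equal to $r^{-1}$ times a cutoff.

Let $f_0=\zeta(d/r_0)f_+$, where $0\le\zeta\le1$, $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put $\mathcal I=\alpha_0\int|\partial f_0|^2+\alpha_0^2d^2|f_0|^2$. The uncertainty principle and (2.12) give

$$n\alpha_0^2\|f_0\|^2\le\mathcal I,\qquad32\,\mathcal I\le\mathcal P_++CN^{-1/2}\mathcal P.\tag{2.14}$$

Hence $\int(\alpha^2+k^3)|f_+|^2\lesssim\mathcal P$. By (2.6), the $f_+$ part of $\mathcal N$ is $O(\mathcal P)$.

We turn to $f_-$. Off the core, $\alpha|e\cdot Df_-|^2\lesssim|Q''f_-|^2+\delta^2k^3r|f_-|^2$. By (2.4) and (2.10), $\|Q''f_-\|^2\le\mathcal P+C(\delta+d_0)\mathcal N$. Consequently

$$\int\alpha|f_-|^2\lesssim\int\alpha|Df_-|^2\lesssim\widetilde{\mathcal P}:=\mathcal P+(\delta+d_0)\mathcal N.$$

For the first inequality, let $b(z)$ be the distance from a far away point. Then $\Delta b\ge1$ and $D\alpha=0$, and we integrate $\int\alpha\,\Delta b\,|f_-|^2$ by parts.

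Now (2.6) gives $\int_{d\le2r_0}kr|f_-|_1^2\le C_N\widetilde{\mathcal P}$. Apply (2.7) with $L=R$ and $u=(1-\zeta(d/2r_0))(r/k)^{1/2}f_-$, and multiply by $k$. The tangential derivatives are $D$ and $\partial^\perp$, and both are controlled by $\widetilde{\mathcal P}$. We obtain

$$\int kr|f_-|_1^2\le C_N\widetilde{\mathcal P}+C\int(kr)^{-1}|f_-|_1^2.$$

The last term can be absorbed, because $kr\ge N$. Hence $\mathcal N\le C_N\widetilde{\mathcal P}$. For small $\delta+d_0$ this proves (2.13), using (2.4) and (2.11) for the terms with $R$.

From now on, a term is called *small* if it is bounded by $\big(CN^{-1/2}+C_N(\delta+d_0^{1/2})\big)\mathcal P$. The errors in (2.10) and (2.11) are small. So is $\int kr|f_-|_1|f_+|_1$.

**Step 4 (The mixed commutator).** Let $\partial_\phi=\partial+(\partial\phi)$. Then

$$Q=2\partial_\phi\cdot D+Q_1-W_-,\qquad R=2\partial_\phi\cdot\partial_\phi+\tfrac12D\cdot D+R_1-W_+.$$

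We compute

$$[2\partial_\phi\cdot\partial_\phi,2\alpha X]=8\,\partial^2\phi(\partial_\phi,D)+4(\partial\Delta_v\phi)\cdot D=8\alpha\,\partial_\phi\cdot D+\mathcal B\circ2\alpha X.$$

Here $\mathcal B\in r^{-1}(\Sigma\partial+\Sigma k)$ vanishes on the core. Substituting $2\partial_\phi\cdot D=Q-Q_1+W_-$ and $2\alpha X=Q''+i\operatorname{Im}W_-$, we find

$$[R,Q'']=4\alpha Q+\mathcal BQ''+\delta k^2(b\cdot\partial+b_0k)+\mathcal C,\qquad b,b_0\in\Sigma.\tag{2.15}$$

The operator $\mathcal C$ collects $-4\alpha Q_1$, the commutator $[\frac12D\cdot D+R_1,2\alpha X]$, and terms in $\delta k^2r\Sigma D$. It satisfies $|(\mathcal Cf_-,f_+)|\lesssim\int kr|f_-|_1|f_+|_1$, so its contribution is small. By (2.12) and (2.13), $(Q''f_-,\mathcal B^*f_+)$ is also small.

The third term in (2.15) will be small once we show that

$$k^2\,|((b\cdot\partial+b_0k)f_-,f_+)|\le C_N\mathcal P.\tag{2.16}$$

On $\{d\le2r_0\}$ this follows from the bound for $\mathcal N$. We may therefore assume that $b,b_0$ are supported in $\{d\ge r_0\}$. There we set

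$$\nu=\frac{\operatorname{Im}W_+}{4\phi'}\in\delta k\Sigma,\qquad\tilde\partial=\partial-i\nu e.$$

The tangential part of $\tilde\partial f_+$ is controlled by $\mathcal P_+$. The radial part is controlled by $R''=4\phi'\,e\cdot\tilde\partial+2\Delta_v\phi$. This gives

$$\int_{d\ge r_0}\alpha|\tilde\partial f_+|^2\le C_N\mathcal P,\qquad\text{hence}\qquad\int_{d\ge r_0}k|f_-|_1|\tilde\partial f_+|\le C_N\mathcal P.\tag{2.17}$$

After integrating (2.16) by parts, it remains to bound $k^3(f_-,b_1f_+)$ with $b_1\in\Sigma$. Write

$$R'=2(\partial+i\nu e)\cdot\tilde\partial+\tfrac12D\cdot D+R_1+k^2b_2,$$

where $k^2b_2=2\phi'^2-2\nu^2+2i\operatorname{div}_v(\nu e)-\operatorname{Re}W_+$. Both $b_2$ and $1/b_2$ belong to $\Sigma$. We solve this identity for $k^2f_+$ and integrate by parts once. Then $k^3|(f_-,b_1f_+)|$ is bounded by a constant times

$$k\|f_-\|\|R'f_+\|+\int_{d\ge r_0}\Big(k|f_-|_1|\tilde\partial f_+|+k|Df_-||f_+|_1+kr|f_-|_1|f_+|_1\Big).$$

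By (2.13) and (2.17), this is at most $C_N\mathcal P$, which proves (2.16).

**Step 5 (The core).** By (2.12), $(Qf_-,\alpha(f_+-f_0))$ is small. So (2.8) has become

$$\mathcal E\ge\mathcal P-\Xi-\text{small},\qquad\Xi=16\alpha_0|(Qf_-,f_0)|.$$

We bound $\Xi$ in two ways. First, (2.14) and $n\ge2$ give

$$\Xi^2\le128\,\|Qf_-\|^2\,\mathcal I.$$

Second, up to a small error we may replace $Q$ by $2\partial_\phi\cdot D$. We integrate by parts, and use $\alpha_0\|\partial_\phi^*f_0\|^2\le2\mathcal I$ and $8\alpha_0\int_{d\le r_0}|Df_-|^2\le\mathcal P_-$. This gives

$$\Xi\le16(\mathcal P_-\mathcal I)^{1/2}+\text{small}.$$

Up to a small change in $\Xi$, the two bounds imply

$$\big(\tfrac14+\tfrac18\big)\Xi^2\le\big(\|Qf_-\|^2+\mathcal P_-\big)\cdot32\,\mathcal I.$$

By (2.14), $\Xi\le\sqrt{2/3}\,\mathcal P+\text{small}$. We conclude that $\mathcal E\ge\mathcal P/10\ge\mathcal N/C_N$.

**Step 6 (Final estimate).** Suppose now that the supports lie in $\{d\ge d_0/2\}$. Put $Z=(e^\phi\nabla_x(e^{-\phi}f_1),\,e^\phi\nabla_y(e^{-\phi}f_2))$. Expanding $\mathcal E$ in terms of $[A,A^*]$, $[B,B^*]$ and $[B,A^*]$ gives

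$$\mathcal E=\sum_j\big(\|Af_j\|^2+\|Bf_j\|^2\big)+8\int\nabla^2\phi(Z,\overline Z)+O(1+\delta k)\sum_j\|f_j\|_1^2.$$

By (2.1), the integral is at least a constant times $k(\|\nabla_x^\perp f_1\|^2+\|\nabla_y^\perp f_2\|^2)$. Apply (2.7) to $f_1$ in $x$ and to $f_2$ in $y$, and apply (2.6) in the other variable. This yields $\mathcal E\gtrsim k\sum_j\|f_j\|_1^2$.

We join the two estimates with a partition of unity in $d$. The commutator errors are $O(\sum_j\int_{d_0/2\le d\le d_0}|f_j|_1^2)$, and are absorbed for large $k$. This proves the first inequality.

For the second inequality, fix $x$. If $f$ is supported in $\{d\le d_0\}$, then (2.4) and (2.5) give

$$\|B^*f\|^2\ge\|Bf\|^2+\frac1C\int\phi''\big(|\nabla_yf|^2+\phi'^2|f|^2\big)-C\int\big(N^{-1}\alpha^2|f|^2+\delta k|f|_1^2\big).$$

As for $f_+$ in Step 3, the positive terms dominate $\int\alpha^2|f|^2+k|f|_1^2$, with a constant independent of $N$. The region $\{d\ge d_0/2\}$ and the partition of unity are treated as above. ∎

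## 3. Existence of joint solutions

Let $g_1,g_2$ be metrics in a bounded class, with $\|g_1-g_2\|_{C^3}\le k^{-2}$. Let $q_1,q_2$ be smooth complex potentials on $\overline{\Omega'}$, with $\|q_j\|_{C^l}\le C_lk^2$ for all $l$. A *joint solution* is a function $U$ on $\Omega'\times\Omega'$ satisfying

$$(\Delta_{g_1}-q_1)_xU=(\Delta_{g_2}-q_2)_yU=0.$$

Apply Lemma 2.1 to $g_1$, and put $\kappa=e^{(n-2)\omega/2}$. Then

$$e^{-2\omega}\kappa^{-1}(\Delta_{g_1}-q_j)\kappa=\Delta_h-V_j,\qquad V_j=e^{-2\omega}\big(q_j-\kappa^{-1}\Delta_{g_1}\kappa\big).$$

Let $Y=e^{-2\omega}\kappa^{-1}(\Delta_{g_2}-\Delta_{g_1})\kappa$. Extend $V_j$ and the coefficients of $Y$ to $M$, with compact support, by a fixed linear extension operator. We assume (2.3), and from now on include $Y$ in $B$:

$$B=e^{-\phi}(\Delta_h-V_2+Y)_y\,e^\phi.$$

Let $\vartheta(x)$ be the indicator function of $M\setminus\Omega'$. On $L^2(M\times M)$, with maximal domains, define

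$$\mathcal D_0(u,u')=(Au+\vartheta u',\,Bu,\,Bu'),\qquad\mathcal D_1(f_1,f_2,f_3)=Bf_1-Af_2-\vartheta f_3.$$

Then $\mathcal D_1\mathcal D_0=0$. Each $\mathbf u=(u,u')\in\mathcal H:=\ker\mathcal D_0$ gives a joint solution

$$U=\kappa(x)\kappa(y)e^\phi u.$$

The auxiliary unknown $u'$ frees $u$ from the first equation when $x\notin\Omega'$.

**Lemma 3.1.** *For large $k$, we have $\|f\|\lesssim\|\mathcal D_0^*f\|+\|\mathcal D_1f\|$ on the common domain. If $\mathcal D_1a=0$, then $\mathcal D_0\mathbf u=a$ is solvable, and the minimal solution satisfies*

$$\|\mathbf u\|^2\le Ck^{-3}\int\big(\varrho^{-1}|a_1-a_2|^2+|a|^2\big)\le C\|a\|^2.\tag{3.1}$$

*Proof.* We have $\mathcal D_0^*f=(A^*f_1+B^*f_2,\ \vartheta f_1+B^*f_3)$. By ellipticity, an element of the common domain has $f_1,f_2\in H^2$ and $f_3\in L^2_xH^2_y$. So it suffices to consider test functions.

The elliptic estimates show that the terms containing $Y$ or $\vartheta$ are bounded by $Ck^{-2}(\|\mathcal D_0^*f\|+\|\mathcal D_1f\|)+C\|f\|$. Since $k^3\varrho\ge k^2$, Proposition 2.2 absorbs them. Thus

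$$k^3\int\big(\varrho|f_1-f_2|^2+|f_1+f_2|^2+|f_3|^2\big)\lesssim\|\mathcal D_0^*f\|^2+\|\mathcal D_1f\|^2.$$

Given $f\in\operatorname{Dom}\mathcal D_0^*$, its orthogonal projection to $\ker\mathcal D_1$ has the same image under $\mathcal D_0^*$ and the same pairing with $a$. So $|(a,f)|^2$ is bounded by $\|\mathcal D_0^*f\|^2$ times the middle term of (3.1). The Hahn–Banach theorem finishes the proof. ∎

Set

$$[U]=\sum_{i,j\le1}\big\|\nabla_x^i\nabla_y^jU|_{x=y}\big\|_{L^2(\Omega')},\qquad\mathcal X=H^1_xH^{2n+2}_y(\Omega'\times\Omega').$$

Below, $p\ge2$ denotes an integer which depends only on $n$ and may increase from line to line. Apply interior elliptic estimates on balls of radius $1/k$, first in $y$ and then in $x$. Since $\phi$ is bounded where $d\lesssim1/k$, we get

$$[U]\le Ck^p\|\mathbf u\|,\qquad\|U\|_{\mathcal X}\le Ce^{C_1k}\|\mathbf u\|,\qquad\mathbf u\in\mathcal H.\tag{3.2}$$

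Here $C_1$ depends only on $g_1$ and $\Omega'$.

**Proposition 3.2.** *Assume also that $\|q_j\|_{C^l}\le C_lk^{1/2}$ for all $l$. Let $\xi$ be either a smooth function on $\overline{\Omega'}$, or a smooth symmetric two-tensor which is trace free and divergence free for $g_1$. For every $L$ there are a smooth function $U^0$ and an element $\mathbf u\in\mathcal H$ such that*

$$\|\mathbf u\|+[U^0]\le Ck^p\|\xi\|_{C^{L'}},\qquad[U-U^0]\le Ck^p\big(k^{-L}+\|g_1-g_2\|_{C^p}\big)\|\xi\|_{C^{L'}}.$$

*The numbers $C$ and $L'$ depend on $L$, but $p$ does not. On the diagonal, in the two cases respectively,*

$$U^0=\xi,\qquad2\operatorname{tr}_{g_1}\nabla_x\nabla_yU^0=(\Delta_{g_1}-q_1-q_2)\xi,\tag{3.3}$$

$$U^0=0,\qquad\nabla_x\nabla_yU^0=\xi.\tag{3.4}$$

*Proof.* **Step 1 (Formal solutions).** Let $P_1=(\Delta_h-V_1)_x$ and $P_2=(\Delta_h-V_2)_y$. We construct $\Psi=\sum_{l\le J}\Psi_l(z,v)$, where $\Psi_l$ is a homogeneous polynomial of degree $l$ in $v$, compactly supported in $z$.

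If $\xi$ is a function, start with an extension $\Psi_0$ of $\kappa^{-2}\xi$. If $\xi$ is a tensor, then $\kappa^{-2}\xi$ is trace free and divergence free for $h$. In that case start with $\Psi_0=\Psi_1=0$ and a trace-free extension $\Psi_2$ of $-\frac12\kappa^{-2}\xi(v,v)$.

Suppose that the terms of degree less than $l$ have been chosen, so that

$$(P_1-P_2)\Psi=a+O(d^l)\ \text{ over }\overline{\Omega'},\qquad P_2\Psi=b+O(d^{l-1})\ \text{ over }M,$$

with $a$ and $b$ homogeneous of degrees $l-1$ and $l-2$. By (2.9), the parts of $P_1-P_2$ and $P_2$ which lower the degree most are $2\partial\cdot D$ and $\Delta_v$. Since $P_1$ and $P_2$ commute, $\Delta_va=2\partial\cdot Db$ over $\overline{\Omega'}$.

Solve $\Delta_v\Psi'=-b$ algebraically. Then $a+2\partial\cdot D\Psi'$ is harmonic in $v$. It remains to find $\Psi''$, harmonic in $v$, with

$$2\partial\cdot D\Psi''=-a-2\partial\cdot D\Psi'\quad\text{over }\overline{\Omega'}.$$

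Here $\partial\cdot D$ acts as the divergence on trace-free symmetric tensors. Its adjoint is the conformal Killing operator, which has injective symbol. A trace-free conformal Killing tensor which vanishes on the boundary is zero [DS11, Theorem 1.3]. Hence the Dirichlet problem for $(\partial\cdot D)(\partial\cdot D)^*$ is uniquely solvable, and this provides $\Psi''$. Extend it to $M$ as a trace-free tensor, and set $\Psi_l=\Psi'+\Psi''$.

**Step 2 (Correction).** Cut off $\Psi$ near $d=1$, and put $U^0=\kappa(x)\kappa(y)\Psi$. Then (3.4) is immediate, and (3.3) follows by applying $\Delta_{g_1}$ to $U^0(x,x)$.

We have $P_2\Psi=O(d^{J-1})$ everywhere, and $P_1\Psi=O(d^{J-1})$ for $x\in\Omega'$. The coefficients of $\Psi_l$ are $O(k^{l/2})$, and $e^{-\phi}\le Ce^{-kd/C}$. Therefore

$$\mathbf u^0=e^{-\phi}(\Psi,-\vartheta P_1\Psi)$$

has norm $O(k^p)$, and

$$\|\mathcal D_0\mathbf u^0\|\lesssim k^p\big(k^{-J/2}+\|g_1-g_2\|_{C^p}\big).$$

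These bounds carry the factor $\|\xi\|_{C^{L'}}$. The last one also holds for $y$-derivatives of order at most $2n+2$. Take $J=2L+4$, and subtract from $\mathbf u^0$ the solution of $\mathcal D_0\mathbf u^1=\mathcal D_0\mathbf u^0$ given by Lemma 3.1. The elliptic estimates used for (3.2) now bound $[U-U^0]$. ∎

**Proposition 3.3.** *Let $q_j$ depend holomorphically on $s$, in an open set where (2.3) holds and*

$$|\partial_sV_j|\le C_2k,\qquad|\partial_sV_1(x)-\partial_sV_2(y)|\le C_2k\varrho^{1/2}.\tag{3.5}$$

*Let $\ell_s\in\mathcal X^*$ be holomorphic in $s$, and let $\mathcal M(s)$ be the norm of $\mathbf u\mapsto\ell_s(U)$ on $\mathcal H(s)$. Then*

$$\log\mathcal M(s)+C_3k^{-1}(\operatorname{Re}s)^2$$

*is subharmonic, with $C_3$ depending only on $h$ and $C_2$.*

*Proof.* Fix $s_*$ and a unit vector $\mathbf u_*\in\mathcal H(s_*)$. The operator $K(s)=\mathcal D_0(s)-\mathcal D_0(s_*)$ is bounded and holomorphic in $s$. Let $\Pi$ be the orthogonal projection to $\ker\mathcal D_1(s_*)$. Let $\Gamma$ be $\Pi$ followed by the minimal solution operator at $s_*$. For $s$ near $s_*$, set

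$$\mathbf u(s)=(I+\Gamma K(s))^{-1}\mathbf u_*.$$

Then $f=\mathcal D_0(s)\mathbf u(s)$ equals $(I-\Pi)K(s)\mathbf u(s)$, so $\mathcal D_0(s_*)^*f=0$. Also $\mathcal D_1(s)f=0$, so $\|\mathcal D_1(s_*)f\|\le C_k|s-s_*|\|f\|$. Lemma 3.1 gives $f=0$. Thus $\mathbf u(s)$ is a holomorphic section of $\mathcal H(s)$.

By (3.2), the corresponding $U(s)$ is bounded and holomorphic in $\mathcal X$, uniformly in $\mathbf u_*$ and locally uniformly in $s_*$. This shows that $\mathcal M$ is continuous.

The derivative $\partial_s\mathbf u(s_*)$ is the minimal solution with right-hand side $-\partial_sK(s_*)\mathbf u_*$. By (3.1) and (3.5), its squared norm is at most $C/k$. Hence, at $s_*$,

$$\Delta_s\log\|\mathbf u(s)\|\le2\|\partial_s\mathbf u(s_*)\|^2\le2C/k.$$

If $\mathcal M(s_*)>0$, choose $\mathbf u_*$ to attain this norm. Then

$$\log\mathcal M(s)\ge\log|\ell_s(U(s))|-\log\|\mathbf u(s)\|,$$

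with equality at $s_*$. For $C_3>C$ this gives the sub-mean value inequality on small circles about $s_*$. ∎

## 4. The direct problem and the source-to-solution map

The direct problem for (1.1) is well posed by [Daf70]. Let $\widehat G(x,s)$ be the Laplace transform of $G$, and set

$$w=\big(m(1-\widehat G)\big)^{1/2},\qquad q=\frac{\Delta_gw}w+\frac{s^2m}{w^2}.\tag{4.1}$$

Integration by parts gives $\widehat G\sim\sum_j\partial_t^jG(x,0)s^{-j-1}$. Hence, for $s_0$ large, $q$ is holomorphic in $\operatorname{Re}s\ge s_0$, and

$$q(x,s)\sim s^2+\sum_{l\le1}q^{(l)}(x)s^l\quad\text{in }C^\infty(\overline{\Omega'}).\tag{4.2}$$

The expansion is uniform in the half-plane and over $\mathcal K$.

For $u\in H_0^1(\Omega')$ we have $\operatorname{Re}\big(\bar s\,((q-\Delta_g)u,u)\big)\ge(\operatorname{Re}s-C)|s|^2\|u\|^2$. After increasing $s_0$, the Dirichlet resolvent $\mathcal R(s)=(q-\Delta_g)^{-1}$ is therefore uniformly bounded on $L^2$. The solution of (1.1) is given by $\hat u=w^{-1}\mathcal R(s)(mw^{-1}\hat f)$.

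For two media, put

$$\rho=\frac{dV_{g_2}}{dV_{g_1}},\qquad H=g_1^{-1}-\rho g_2^{-1},\qquad F=q_1-\rho q_2,$$

and define

$$\ell_s(U)=\int_{\Omega'}\big(H\cdot\nabla_x\nabla_yU+FU\big)\big|_{x=y}\,dV_{g_1}.$$

If $(\Delta_{g_j}-q_j)u_j=0$ in $\Omega'$, then $\ell_s(u_1\otimes u_2)=\langle(\Lambda_1(s)-\Lambda_2(s))u_1,u_2\rangle$, where $\Lambda_j(s)$ are the Dirichlet-to-Neumann maps.

**Lemma 4.1.** *Suppose that the media agree outside $\Omega$ and that $\mathcal S_1^T=\mathcal S_2^T$. For $\operatorname{Re}s\ge s_1:=s_0+1$ and all joint solutions $U\in\mathcal X$,*

$$|\ell_s(U)|\le C_T\,e^{C_0|s|-\tau\operatorname{Re}s}\,\|U\|_{\mathcal X},\tag{4.3}$$

*with $\tau=\theta T$. If also $g_1=g_2$, $m_1=m_2$ and $G_1=G_2$ for $t<t_0$, then (4.3) holds with $\tau=\theta T+(1-\theta)t_0$. The constants $C_0$ and $\theta\in(0,1)$ depend only on $g_1$, $\Omega$, $\Omega'$ and $E$.*

*Proof.* Let $W=\mathcal R_1-\mathcal R_2$. The operator $s^{-2}1_Ew^{-1}Wmw^{-1}1_E$ is the Laplace transform of a continuous operator-valued function which is $O(e^{s_0t})$. By assumption this function vanishes for $t<T$. Hence

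$$\|1_EW1_E\|\le C|s|^2e^{-T(\operatorname{Re}s-s_0)}.\tag{4.4}$$

We use propagation of smallness, a standard consequence of elliptic Carleman estimates [LL12]. If $(\Delta-V)u=0$ in a connected open set $O$, if $O_0\subset O$ is open and nonempty, and if $K\Subset O$, then

$$\|u\|_{L^2(K)}\le e^{C(1+\|V\|_\infty^{2/3})}\|u\|_{L^2(O_0)}^{\theta_1}\|u\|_{L^2(O)}^{1-\theta_1},$$

with $C$ and $\theta_1\in(0,1)$ independent of $V$.

For any $f$, the function $Wf$ solves $(\Delta_g-q)Wf=0$ in $\Omega'\setminus\overline\Omega$. So $e^{isx_0}Wf$ solves an equation of the above type in one more variable $x_0$, with $V=q-s^2=O(|s|)$. We apply the inequality, transpose, and apply it again. For $K\Subset\Omega'\setminus\overline\Omega$ and $\theta=\theta_1^2$, this gives

$$\|1_KW1_K\|\le Ce^{C_0|s|}\|1_EW1_E\|^\theta\|W\|^{1-\theta}.\tag{4.5}$$

In general $\|W\|\le C$. Under the additional assumptions, the resolvent identity gives $\|W\|\le C|s|^2e^{-t_0\operatorname{Re}s}$.

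Take $\chi\in C_c^\infty(\Omega')$ equal to $1$ near $\overline\Omega$, and let $K=\operatorname{supp}\nabla\chi$. For solutions $u_j$, put $f_j=[\Delta_g,\chi]u_j$. Then $\mathcal R_jf_j=-\chi u_j$, and Green's formula gives

$$\ell_s(u_1\otimes u_2)=-\int(Wf_1)f_2\,dV_g.$$

This proves the estimate for products, with $\|u_1\|_{H^1}\|u_2\|_{H^1}$ on the right-hand side.

For a general $U$, expand $U(x,\cdot)|_{\partial\Omega'}$ in eigenfunctions of the boundary Laplacian. This writes $U=\sum_iu_1^i\otimes u_2^i$ as a series of products of solutions. The series converges in $\mathcal X$, and $\sum_i\|u_1^i\|_{H^1}\|u_2^i\|_{H^1}\le C|s|^p\|U\|_{\mathcal X}$. ∎

The estimate for products is a statement about Dirichlet-to-Neumann maps. Hence (4.3) is preserved when $(g_2,q_2)$ is pulled back by a diffeomorphism fixing $\partial\Omega'$.

## 5. Inverse problem

**Proposition 5.1.** *Let $(g_j,q_j)$ range over a family in which the metrics are bounded and (4.2), (4.3) hold uniformly. There is $T_1$, independent of $\tau$, with the following property. If $k$ is large, $\|g_1-g_2\|_{C^3}\le k^{-2}$ and $s_1\le s\le k^{1/4}$, then the functions $U^0$ of Proposition 3.2 satisfy*

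$$|\ell_s(U^0)|\le Ck^p\Big(e^{-(\tau-T_1)s}+\big(\|H\|+\|F(s)\|\big)\big(k^{-L}+\|g_1-g_2\|_{C^p}\big)\Big)\|\xi\|_{C^{L'}}.\tag{5.1}$$

*If $q_1-q_2=O(1)$, then $T_1$ depends only on $g_1$, $\Omega'$ and $C_0$.*

*Proof.* Consider the half-disc $\{|s-s_1|\le\delta_1k,\ \operatorname{Re}s\ge s_1\}$. By (4.2), condition (2.3) holds there if $\delta_1$ is small and $k$ is large. When $q_1-q_2=O(1)$, we can choose $\delta_1$ depending only on the geometry.

By (4.2) and Cauchy's estimates, $\partial_s(q_j-s^2)=O(1)$ in $C^\infty$. Since $k\varrho^{1/2}\ge k^{1/2}$, condition (3.5) holds for large $k$, with $C_2$ depending only on the geometry. By Proposition 3.3, the function

$$\psi(s)=\log\mathcal M(s)+C_3k^{-1}(\operatorname{Re}s)^2+\tau\operatorname{Re}s$$

is subharmonic.

On the diameter, the first bound in (3.2) gives $\psi\le p\log k+C$. On the arc, the second bound and (4.3) give $\psi\le C_4k$ for large $k$, where $C_4$ depends only on $C_0$, $C_1$ and $C_3$. Seen from a real point $s$, the arc has harmonic measure at most $2s/(\delta_1k)$. Hence

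$$\mathcal M(s)\le Ck^pe^{-(\tau-T_1)s},\qquad T_1=2C_4/\delta_1.$$

Finally,

$$|\ell_s(U^0)|\le\mathcal M(s)\|\mathbf u\|+C\big(\|H\|+\|F\|\big)[U-U^0],$$

and Proposition 3.2 gives (5.1). ∎

*Proof of Theorem 1.1(i).* It suffices to find an isometry fixing $\partial\Omega'$. Such a map has trivial one-jet at the boundary, so it is the identity on the connected set $\Omega'\setminus\overline\Omega$, where the metrics agree.

Suppose that the claim fails for a sequence of pairs of media, with observation times $T^{(\nu)}\to\infty$. Passing to a subsequence, we may assume that the media converge smoothly on compact sets. In the conformal case, we take all pairs to be conformal and unequal, and all diffeomorphisms below are the identity.

**Step 1 (The limit media).** By (4.4) and (4.5), the limit media satisfy $\Lambda_1(s)=\Lambda_2(s)$ for $s\ge s_1$. Fix a large real $s$, and let $u_j>0$ solve $(\Delta_{g_j}-q_j)u_j=0$ with boundary value $1$. The conductivities $u_j^2g_j^{-1}dV_{g_j}$ have the same Dirichlet-to-Neumann form, namely

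$$f\mapsto\langle\Lambda_jf,f\rangle-\langle\Lambda_j1,f^2\rangle.$$

Two smooth positive definite conductivities with the same Dirichlet-to-Neumann map differ by a smooth diffeomorphism fixing the boundary. For $n=2$ this is due to Sylvester and Nachman [Syl90, Nac96]. For $n\ge3$ it is the theorem of [OA26]; see also [CFKU26, Corollary 1.2]. After a pullback, we may thus assume that $g_2=e^{2\psi}g_1$, with $\psi=0$ on $\partial\Omega'$. In the conformal case this holds from the start.

The substitution $\tilde u_2=e^{(n-2)\psi/2}u_2$ turns the second equation into $(\Delta_{g_1}-\tilde q_2)\tilde u_2=0$, where $\tilde q_2-e^{2\psi}q_2$ is independent of $s$. By Green's formula, there is a smooth function $b$ on $\partial\Omega'$ such that

$$\int_{\Omega'}(q_1-\tilde q_2)\,U(x,x)\,dV_{g_1}=\int_{\partial\Omega'}b\,U(x,x)\,dS$$

for all joint solutions $U\in\mathcal X$ of the pair $(g_1,q_1)$, $(g_1,\tilde q_2)$.

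At fixed $s$, this pair satisfies the hypotheses of Proposition 3.2 for large $k$. Take $\xi\in C_c^\infty(\Omega')$ and let $k\to\infty$. Then $U(x,x)\to\xi$ in $H^1(\Omega')$, and we obtain $q_1=\tilde q_2$. This holds for all large $s$, so (4.2) gives $\psi=0$. The limit metrics are therefore equal.

**Step 2 (Choice of gauge).** We return to the sequence, with the second media pulled back as in Step 1. Both sequences of metrics now converge smoothly to one metric $g$. Write

$$H=\lambda g_1^{-1}+H^\circ,\qquad\operatorname{tr}_{g_1}H^\circ=0.$$

As in [CDS00], we can arrange that $\operatorname{div}_{g_1}H^\circ=0$ by pulling back the second medium by $\mathrm{id}+Z$, where $Z|_{\partial\Omega'}=0$. Indeed, the linearization of this equation at the limit is $Z\mapsto\operatorname{div}_g(\mathcal L_Zg)^\circ$. This operator is strongly elliptic and has no Dirichlet kernel, again by [DS11, Theorem 1.3]. For large $\nu$, the implicit function theorem in Hölder spaces gives solutions $Z^{(\nu)}$. By Schauder estimates they are smooth and tend to $0$ in $C^\infty$.

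Fix $\tau=T_1+1$. For large $\nu$ the data agree up to time $\tau/\theta$. So (4.2) and (4.3) hold uniformly along the sequence.

**Step 3 (A superlinear inequality).** Let $\epsilon=\|g_1-g_2\|$. By assumption $\epsilon>0$, and $\epsilon\to0$ along the sequence. By interpolation, $\|g_1-g_2\|_{C^l}\le C_l\epsilon^{0.99}$ for every $l$.

Define $k$ by $k^p=\epsilon^{-0.01}$, and take $L=100p$. For $k^{1/5}\le s\le k^{1/4}$, the estimate (5.1) becomes

$$|\ell_s(U^0)|\le C\epsilon^{0.98}\big(\epsilon+\|F(s)\|\big)\|\xi\|_{C^{L'}}.\tag{5.2}$$

We use it three times.

First take $\xi=F(s)$, which is real and is $O(k^{1/2})$ in $C^\infty$. Since $\ell_s(U^0)=\|F\|^2+O(\epsilon[U^0])$, we get $\|F\|^2\le C\epsilon^{0.97}$. So the right-hand side of (5.2) is at most $C\epsilon^{1.46}\|\xi\|_{C^{L'}}$.

Next take $\xi=H^\circ$, with indices lowered. By (3.4), $\ell_s(U^0)=\|H^\circ\|^2$. Hence

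$$\|H^\circ\|^2\le C\epsilon^{2.45}.$$

Finally take $\xi=a:=1-\lambda-\rho$, which is $O(\epsilon^{0.99})$ in $C^\infty$. By (3.3) and the bound for $H^\circ$,

$$I(s):=\int_{\Omega'}\Big(Fa+\frac\lambda2(\Delta_{g_1}-q_1-q_2)a\Big)dV_{g_1}=O(\epsilon^{2.2}).$$

By (4.2), for every $J$ we have

$$I(s)=\|a\|^2s^2+\sum_{-J\le l\le1}I_ls^l+O(s^{-J-1}).$$

Evaluate this at $s=jk^{1/5}$, $j=1,\dots,J+3$, and invert the resulting Vandermonde system. With $J$ large and fixed, we obtain $\|a\|^2\le C\epsilon^{2.2}$.

By definition, $\rho(g_2^{-1}-g_1^{-1})=ag_1^{-1}-H^\circ$. Therefore $\epsilon\le C\epsilon^{1.1}$, which is impossible for small $\epsilon>0$. This proves (i). ∎

*Proof of Theorem 1.1(ii).* After pulling back by $\Phi$, we have $g_1=g_2=g$ and $m_1=m_2=m$. Then $H=0$ and $F=q_1-q_2$. Let $t_0\in[0,T]$ be the largest number such that $G_1=G_2$ for $t<t_0$. By Lemma 4.1, the estimate (4.3) holds with $\tau=\theta T+(1-\theta)t_0$. We take $T_*>T_1/\theta$, so that $\tau>T_1$.

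Fix $\xi\in C_c^\infty(\Omega')$. Apply (5.1) with $k=e^{\eta s}$, where $\eta>0$ is small and $L$ is then chosen large. For every $\tau'<\tau-T_1$ we get

$$\int F(s)\,\xi\,dV_g=O(e^{-\tau's})\qquad\text{as }s\to+\infty.$$

The function $s^{-1}\int F(s)\xi\,dV_g$ is holomorphic and bounded by $C\|\xi\|_{L^1}$ in $\operatorname{Re}s\ge s_1$. Apply the Phragmén–Lindelöf theorem in the two quadrants, and then in the half-plane. It shows that this function is bounded by $C\|\xi\|_{L^1}e^{-\tau'(\operatorname{Re}s-s_1)}$, with the same constant $C$. Hence, for real $s$,

$$\|F(s)\|_{L^\infty}\le Cs\,e^{-(\tau-T_1)s}.$$

By (4.1),

$$\Big(\Delta_g-q_1-\frac{s^2m}{w_1w_2}\Big)(w_1-w_2)=Fw_2,\qquad(w_1-w_2)|_{\partial\Omega'}=0.$$

For large real $s$, the maximum principle gives $\|w_1-w_2\|_{L^\infty}\le Cs^{-2}\|F\|_{L^\infty}$. Thus $\widehat G_1-\widehat G_2=O(e^{-(\tau-T_1)s})$. By the same Phragmén–Lindelöf argument and Laplace inversion, $G_1=G_2$ for $t<\tau-T_1$.

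We have shown that $t_0\ge\theta T+(1-\theta)t_0-T_1$, that is,

$$t_0\ge T-T_1/\theta.$$

In particular $t_0>0$, so $q_1-q_2=O(1)$. We can therefore repeat the argument with the constant $T_1$ from the last sentence of Proposition 5.1. Then $T_0=T_1/\theta$ depends only on $g_1$, $\Omega$, $\Omega'$ and $E$. ∎

## 6. Applications

*Proof of Corollary 1.2.* Equation (1.2) is (1.1) with $g=c^{-1}$ and $m\,dV_g=dx$. The two metrics are conformal, so $c_1=c_2$ by Theorem 1.1(i). Hence $m_1=m_2$, and Theorem 1.1(ii) applies with $\Phi=\mathrm{id}$. ∎

For scalar $c$, the kernel in [CHS26] is $cG$ in our notation. So for long finite observation times, the conclusion of [CHS26, Theorem 1.3] holds without the geometric assumptions (A1)–(A3) made there. It also extends from the Taylor series at $t=0$ to the kernel itself on $[0,T-T_0]$, with no parametric model for the relaxation.
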